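\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\cost}{cost}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\parbox{0.97\linewidth}{%
\textsc{#1}\\\textbf{Input:} #2\\\textbf{Question:} #3}}\par\medskip}

\title{A Short Proof that Crossing Number is NP-hard\\
for Path-width 4 (and Tree-width 3)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Crossing Number} problem asks whether a given graph has a plane
drawing with at most $k$ edge crossings. Hlin\v{e}n\'y and Khazaliya proved
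that it is NP-complete for graphs of path-width~$12$, and for simple graphs of
path-width~$13$ and tree-width~$9$. We give a short proof of their theorem,
which also lowers the three bounds to $4$, $5$ and $3$. One chain of
inequalities shows that finding an optimal linear arrangement of an
edge-weighted subdivided star is NP-hard. Adding two vertices, in the manner of
Garey and Johnson, then turns arrangements into drawings.

The bound on tree-width is best possible unless $\mathrm{P}=\mathrm{NP}$. A
small change to the construction gives hardness for simple graphs of
path-width~$4$, feedback vertex set number~$3$ and tree-depth~$7$.
\end{abstract}

\section{Introduction}

Tur\'an's brick factory problem~\cite{Turan} asks how few crossings suffice to
draw a complete bipartite graph in the plane. The same question for an
arbitrary graph $G$ defines its \emph{crossing number} $\crn(G)$, and deciding
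whether $\crn(G)\le k$ is the \textsc{Crossing Number} problem.

Garey and Johnson~\cite{GJ} proved this problem NP-complete by a reduction from
\textsc{Optimal Linear Arrangement}. Hardness was later established for cubic
graphs~\cite{Cubic}, for planar graphs with one extra edge~\cite{CM}, and for
approximation within some constant factor~\cite{Cabello}. On the other hand,
the problem is fixed-parameter tractable in $k$~\cite{Grohe,LPSSXZ} and, for
simple graphs, in the vertex cover number~\cite{HSan}.

As for width parameters, graphs of tree-width at most $2$ are planar. Biedl,
Chimani, Derka and Mutzel~\cite{BCDM} computed the crossing number of maximal
graphs of path-width $3$ in linear time. They also showed that the weighted
problem is weakly NP-hard for path-width $4$, which does not carry over to
unweighted graphs. Cabello's question~\cite{Cabello} about bounded tree-width
was answered by Hlin\v{e}n\'y and Khazaliya~\cite{HK}: the problem is
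NP-complete for graphs of path-width at most $12$, and for simple graphs of
path-width at most $13$ and tree-width at most $9$. Their proof, the only one
we know of, uses eight classes of weighted edges and three types of clause
cells to force a grid-like drawing. It needs an induction to fix the crossing
pattern, an analysis of the routes of the clause edges, and graph searching
strategies to bound the width.

In this paper we give a much shorter proof, with smaller constants.

\begin{theorem}[cf.\ Theorem~\ref{thm:red} and Corollary~\ref{cor:simple}]
\label{thm:main}
\textsc{Crossing Number} is NP-complete for graphs, with parallel edges
allowed, of path-width at most $4$ and tree-width at most $3$. It is also
NP-complete for simple graphs of path-width at most $5$ and tree-width at
most~$3$.
\end{theorem}

Hlin\v{e}n\'y and Khazaliya ask for the largest tree-width at which the problem
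is polynomial-time solvable. By Theorem~\ref{thm:main} it is $2$, unless
$\mathrm{P}=\mathrm{NP}$. They also ask about tree-depth and the feedback
vertex set number, and a variant of our construction covers both.

\begin{theorem}\label{thm:variant}
\textsc{Crossing Number} is NP-complete for simple graphs that have path-width
at most $4$, a feedback vertex set of size at most $3$, and tree-depth at
most~$7$.
\end{theorem}

We follow a route pointed out by Cabello~\cite[Section~4]{Cabello}. He noted
that the reduction of Garey and Johnson raises tree-width only by a constant,
but that linear arrangement was not known to be hard for bounded tree-width.
Our starting point is that hardness with polynomially bounded \emph{edge
weights} is enough, and that this is easy to prove even for trees. We have not
found this step (Sections~\ref{sec:tree} and~\ref{sec:correct}) in the
literature. For unweighted trees linear arrangement is
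polynomial~\cite{Shiloach}, while Monien and Sudborough~\cite{MS} proved the
related cut-width problem hard for weighted trees. The passage from
arrangements to drawings (Sections~\ref{sec:full} and~\ref{sec:claims}) is a
condensed form of the argument in~\cite{GJ}, and we prove it in full. Two
further ideas are shared with~\cite{HK}: a truth value is a choice between left
and right, and graded weights force non-adjacent paths to interleave. The
latter goes back to Hlin\v{e}n\'y and Salazar~\cite{HSal}.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:red} describes
the reduction, verifies it and bounds the widths; its last subsection proves
Theorem~\ref{thm:variant}. Section~\ref{sec:concl} lists the remaining
questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and loopless, and may have parallel edges unless called
simple. We put $[m]=\{1,\dots,m\}$.

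\subsection{Drawings}

In a \emph{drawing}, vertices are distinct points of the plane, and each edge
is a simple polygonal arc that joins its ends and avoids all other vertices. A
\emph{crossing} is a pair of edges together with a point interior to both. As
usual, we assume that crossings are finite in number and transversal. The least
number of crossings in a drawing of $G$ is $\crn(G)$. It is invariant under
subdividing edges.

A \emph{weighted graph} has a positive integer weight $w(e)$ on each edge $e$.
A crossing of $e$ and $f$ then counts $w(e)w(f)$ times. The following fact is
standard; see, e.g.,~\cite[Section~2]{Cabello}.

\begin{observation}\label{obs:weights}
Replacing an edge of weight $t$ by $t$ parallel edges of weight $1$ preserves
the crossing number.
\end{observation}
\begin{proof}
The $t$ copies can be drawn side by side along the original edge. Conversely,
in a drawing with $t$ copies, choose the copy whose crossings with the rest of
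the graph count least, give it weight $t$, and erase the other copies. Neither
step increases the count.
\end{proof}

\subsection{Tree-width and Path-width}

A \emph{tree decomposition} of $G$ assigns subsets of $V(G)$, called
\emph{bags}, to the nodes of a tree. The two ends of each edge must share a
bag, and the bags containing any given vertex must form a nonempty subtree. The
\emph{width} is the largest bag size minus one. The \emph{tree-width} of $G$ is
the least possible width, and the \emph{path-width} is the least possible width
when the tree is a path. Weights and parallel edges affect neither parameter.
Adding a vertex with arbitrary neighbours raises each of them by at most one,
since the vertex can be put into every bag.

\subsection{Linear Arrangements}

An \emph{arrangement} of a weighted graph $H$ is a bijection $\pi$ from $V(H)$
onto a set of consecutive integers. The \emph{length} of an edge $uv$ is
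$|\pi(u)-\pi(v)|$, and the length $\lambda_\pi(P)$ of a path $P$ is the sum of
the lengths of its edges. We define
\[
  \cost(\pi)=\sum_{uv\in E(H)} w(uv)\,|\pi(u)-\pi(v)| .
\]
Shifting $\pi$ by an integer does not change its cost.

\section{Hardness Reduction}\label{sec:red}

We reduce the first of the following problems to the second.

\problem{Monotone NAE-3-SAT}
{Clauses $C_1,\dots,C_m$, each a set of three variables.}
{Can each variable be given a sign, $+$ or $-$, so that both signs occur in
every clause?}

\problem{Crossing Number}{A graph $G$ and an integer $k$.}{Is $\crn(G)\le k$?}

The first problem, also known as $2$-colourability of $3$-uniform hypergraphs,
is NP-complete~\cite{Lovasz,DD}, and the second belongs to NP~\cite{GJ}. Hence
Theorem~\ref{thm:main} follows from the next two statements.

\begin{theorem}\label{thm:red}
From an instance of \textsc{Monotone NAE-3-SAT} one can compute, in polynomial
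time, an equivalent instance $(G,k)$ of \textsc{Crossing Number} in which $G$
has path-width at most $4$ and tree-width at most $3$.
\end{theorem}

\begin{corollary}\label{cor:simple}
The same holds with $G$ simple, of path-width at most $5$ and tree-width at
most $3$.
\end{corollary}
\begin{proof}
Subdivide every edge once. The graph becomes simple and keeps its crossing
number. For each new vertex $s$, with neighbours $u$ and $v$, choose an
original bag $B$ containing $u$ and $v$. In the tree decomposition, attach the
bag $\{u,v,s\}$ to $B$ as a leaf. In the path decomposition, insert the bag
$B\cup\{s\}$ directly after $B$.
\end{proof}

\subsection{High-level Idea}

A cheapest arrangement of a weighted star has the centre in the middle and the
heavier leaves closer to it, as in the classical rearrangement
inequalities~\cite[Chapter~X]{HLP}. Suppose that each weight is shared by
exactly four leaves. Then two of these four go left and two go right, and we
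are free to choose which. Such a quadruple will be a clause.

To make the occurrences of a variable choose the same side, we thread them on
one path from the centre and reroute their star edges along it. Rerouting is
free precisely when this path never turns back, and then the path stays on one
side.

Finally, we join all vertices to two new vertices by heavy edges. The heavy
edges cannot cross each other, so they put the old vertices in a linear order.
A light edge pays for every vertex that it skips in this order.

\subsection{The Auxiliary Tree}\label{sec:tree}

Let $C_1,\dots,C_m$ be the given clauses, where $m\ge1$ and every variable
occurs in some clause. For each $j\in[m]$ take a new variable $d_j$ and put
$Q_j=C_j\cup\{d_j\}$. An assignment of signs to the old and new variables is
\emph{balanced} if each $Q_j$ has two variables of each sign.

\begin{observation}\label{obs:balanced}
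The given instance is positive if and only if a balanced assignment exists.
\end{observation}
\begin{proof}
If both signs occur in $C_j$, give $d_j$ the one that occurs once. Conversely,
if both signs occur twice in $Q_j$, then both occur in $C_j$.
\end{proof}

The tree $T$ has a root $r$ and, for each $j\in[m]$, a \emph{level}
$L_j=\{(x,j):x\in Q_j\}$ of four vertices. If a variable $x$, old or new,
belongs exactly to $Q_{j_1},\dots,Q_{j_t}$ with $j_1<\dots<j_t$, then the
\emph{leg} of $x$ is the path
\[
  r,\ (x,j_1),\ (x,j_2),\ \dots,\ (x,j_t).
\]
We let $T$ be the union of the legs, so $T$ is a subdivided star. Write $P_v$
for the path in $T$ from $r$ to $v$. To define the weights, start from zero
and,
\begin{center}
for every $j\in[m]$ and $v\in L_j$, add $m+1-j$ to the weight of each edge of
$P_v$.
\end{center}
All weights end up between $1$ and $m^2$. The target cost for arrangements of
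$T$ is
\[
  K=\sum_{i=1}^m 2i(2i+1).
\]
Figure~\ref{fig:tree} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\scriptsize}]
\foreach \xa/\xb/\wt in {0/1/5,1/3/2,0/4/3,4/6/1,-2/0/3,-4/0/2,-6/0/1}
  \draw (\xa,0) to[bend left=60] node[fill=white,inner sep=1pt]{\wt} (\xb,0);
\foreach \xa/\xb/\wt in {0/2/4,2/5/1,-1/0/6,-3/-1/3,-5/-3/1}
  \draw (\xa,0) to[bend right=60] node[fill=white,inner sep=1pt]{\wt} (\xb,0);
\foreach \xa/\lab in {-6/d_3,-5/x_2,-4/d_2,-3/x_2,-2/d_1,-1/x_2,0/r,
                      1/x_1,2/x_3,3/x_1,4/x_4,5/x_3,6/x_4}
  \node[circle,draw,fill=white,inner sep=0pt,minimum size=4.5mm]
     at (\xa,0) {$\lab$};
\foreach \xa/\lev in {-5.5/3,-3.5/2,-1.5/1,1.5/1,3.5/2,5.5/3}
  \draw[|-|] (\xa-0.8,-1.2) -- node[below]{$L_{\lev}$} (\xa+0.8,-1.2);
\end{tikzpicture}
\caption{The weighted tree $T$ for the clauses $\{x_1,x_2,x_3\}$,
$\{x_1,x_2,x_4\}$, $\{x_2,x_3,x_4\}$, in an arrangement of cost $K=68$. The
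variables $x_1,x_3,x_4$ have the sign $+$.}
\label{fig:tree}
\end{figure}

\subsection{The Full Reduction}\label{sec:full}

This step applies to any weighted simple graph $H$ of total edge weight
$W\ge1$. Put
\[
  \omega=W^2+K \qquad\text{and}\qquad k=\omega\,(K-W+1)-1 .
\]
Since $K\ge1$ and $K-W+1<\omega$, we have $W^2\le\omega-1$ and $k<\omega^2$.
The weighted graph $H^+$ is obtained from $H$ by adding
\begin{itemize}
\item two vertices $p$ and $q$, joined by an edge of weight $\omega^2$, and
\item for every $v\in V(H)$, two edges $pv$ and $qv$ of weight $\omega$, called
the \emph{spokes} at $v$.
\end{itemize}

The reduction takes $H=T$ and outputs $(G,k)$, where $G$ is $T^+$ with each
edge of weight $t$ replaced by $t$ parallel edges. Both $W$ and $K$ are
$O(m^3)$, so this takes polynomial time. By Observation~\ref{obs:weights},
$\crn(G)=\crn(T^+)$.

\subsection{Drawing Claims}\label{sec:claims}

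Let $H$, $W$, $\omega$ and $k$ be as above, and let $n=|V(H)|$. We write an
arrangement $\pi$ as a sequence $v_1,\dots,v_n$, where $\pi(v_i)=i$. An edge
$v_av_b$ \emph{skips} $v_i$ if $a<i<b$. Each edge skips one vertex fewer than
its length, and so
\begin{equation}\label{eq:skip}
  \sum_{e\in E(H)} w(e)\cdot(\text{number of vertices skipped by }e)
  =\cost(\pi)-W .
\end{equation}

\begin{claim}\label{cl:upper}
If $H$ has an arrangement $\pi$ of cost at most $K$, then $\crn(H^+)\le k$.
\end{claim}
\begin{proof}
Place $p,v_1,\dots,v_n$ in this order on a short arc of a circle. Place $q$
outside the circle, at a point from which the whole arc is visible, and draw
all edges straight. The edges at $q$ are not crossed. The other edges are
chords, and two chords cross, once, exactly when their ends alternate on the
circle. Thus no two spokes cross, and an edge of $H$ crosses $pv_i$ exactly
when it skips $v_i$. By~\eqref{eq:skip}, the crossings on spokes contribute
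$\omega(\cost(\pi)-W)$. Those between edges of $H$ contribute at most
$W^2\le\omega-1$. The total is at most $\omega(K-W)+\omega-1=k$.
\end{proof}

\begin{claim}\label{cl:lower}
If $\crn(H^+)\le k$, then $H$ has an arrangement of cost at most $K$.
\end{claim}
\begin{proof}
Take an optimal drawing of $H^+$. As $k<\omega^2$, the edge $pq$ is not crossed
and no two spokes cross. Let $\pi$ be the arrangement $v_1,\dots,v_n$ for which
$pq,pv_1,\dots,pv_n$ is the clockwise order of the edges at $p$.

Suppose that an edge $v_av_b$ of $H$ skips $v_i$. The triangle $pv_iq$ is drawn
as a simple closed curve. The spokes $pv_a$ and $pv_b$ leave $p$ on opposite
sides of this curve and do not meet it again, so the curve separates $v_a$ from
$v_b$. The edge $v_av_b$ therefore crosses the triangle and, since it avoids
$pq$, it crosses a spoke at $v_i$. Distinct vertices of $H$ have distinct
spokes, so~\eqref{eq:skip} gives
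\[
  \omega\,(\cost(\pi)-W)\le k<\omega\,(K-W+1).
\]
The cost is an integer, and hence $\cost(\pi)\le K$.
\end{proof}

\subsection{Correctness}\label{sec:correct}

It remains to determine when $T$ has an arrangement of cost at most $K$.

\begin{lemma}\label{lem:tree}
The tree $T$ has an arrangement of cost at most $K$ if and only if a balanced
assignment exists.
\end{lemma}
\begin{proof}
Let $\pi$ be any arrangement of $T$, shifted so that $\pi(r)=0$. By the
definition of the weights,
\begin{align}
\cost(\pi)=\sum_{j=1}^m\sum_{v\in L_j}(m+1-j)\,\lambda_\pi(P_v)
 &\ \ge\ \sum_{j=1}^m\sum_{v\in L_j}(m+1-j)\,|\pi(v)| \label{eq:one}\\
 &\ =\ \sum_{i=1}^m\ \sum_{v\in L_1\cup\dots\cup L_i}|\pi(v)| \notag\\
 &\ \ge\ \sum_{i=1}^m 2\,(1+2+\dots+2i)\ =\ K. \label{eq:two}
\end{align}
Here~\eqref{eq:one} is the triangle inequality along each path $P_v$. It is an
equality exactly when
\begin{itemize}
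\item[(A)] $\pi$ is monotone along every leg.
\end{itemize}
Inequality~\eqref{eq:two} holds because the first $i$ levels occupy $4i$
distinct nonzero integers. It is an equality exactly when these integers are
$\pm1,\dots,\pm2i$ for every $i$, that is, when
\begin{itemize}
\item[(B)] $\pi(L_j)=\{-2j,\,-(2j-1),\,2j-1,\,2j\}$ for every $j\in[m]$.
\end{itemize}
So $\cost(\pi)\le K$ if and only if both (A) and (B) hold.

Assume that they hold. By (A), the positions of all vertices other than $r$ on
the leg of $x$ have the same sign. Give this sign to $x$. By (B), the resulting
assignment is balanced.

Conversely, take a balanced assignment and put $r$ at $0$. For each $j$, put
the two vertices of $L_j$ with positive variables at $2j-1$ and $2j$, and the
other two at $-(2j-1)$ and $-2j$. This arrangement satisfies (B). Every leg
stays on one side of $r$ and visits its levels in increasing order, so (A)
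holds too.
\end{proof}

By Observation~\ref{obs:balanced} and Lemma~\ref{lem:tree}, the given instance
is positive if and only if $T$ has an arrangement of cost at most $K$. By
Claims~\ref{cl:upper} and~\ref{cl:lower}, this happens if and only if
$\crn(G)=\crn(T^+)\le k$.

\subsection{On the Width of the Resulting Instance}

\begin{proposition}
The graph $G$ has tree-width at most $3$ and path-width at most $4$.
\end{proposition}
\begin{proof}
Up to parallel edges, $G-\{p,q\}$ is the tree $T$, which has tree-width $1$.
Likewise $G-\{p,q,r\}$ is a disjoint union of paths, which has path-width at
most $1$. Add the deleted vertices to every bag.
\end{proof}

This completes the proof of Theorem~\ref{thm:red}, and hence of
Theorem~\ref{thm:main}.

\subsection{A Variant for Simple Graphs}

To keep a leg on one side of the root, it is enough to reroute a single unit of
weight along it. This gives our second theorem. Recall that a \emph{feedback
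vertex set} is a set of vertices whose deletion leaves a forest. A graph has
\emph{tree-depth} at most $d$ if there is a rooted forest on its vertex set,
with at most $d$ vertices on each root-to-leaf path, such that every edge of
the graph joins a vertex to one of its ancestors.

\begin{proof}[Proof of Theorem~\ref{thm:variant}]
Darmann and D\"ocker~\cite{DD} proved that \textsc{Monotone NAE-3-SAT} stays
NP-complete when every variable occurs in exactly four clauses. Build $T$ from
such an instance.

For each $j\in[m]$ and $v\in L_j$ take $m+1-j$ \emph{routes} from $r$ to $v$.
Each of them is the single edge $rv$, except that if $v$ is a leaf of $T$, then
one of them is the whole leg $P_v$. Let $H$ be the simple graph formed by all
the routes, where the weight of an edge is the number of routes using it. The
cost of an arrangement of $H$ is the total length of the routes. When
$\pi(r)=0$, it is therefore at least the right-hand side of~\eqref{eq:one},
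with equality exactly when (A) holds. The rest of the proof of
Lemma~\ref{lem:tree} is unchanged, so that lemma holds for $H$. With $k$
defined from $H$ as in Section~\ref{sec:full}, Observation~\ref{obs:balanced}
and Claims~\ref{cl:upper} and~\ref{cl:lower} show that the instance is positive
if and only if $\crn(H^+)\le k$.

Replace each edge of $H^+$ of weight $t>1$ by $t$ internally disjoint two-edge
paths. The result $G'$ is simple, has polynomial size, and satisfies
$\crn(G')=\crn(H^+)$. Every replaced edge has an end in $S=\{p,q,r\}$. Hence
each component of $G'-S$ is an isolated vertex, or a path of $T-r$ with pendant
vertices attached. Such a caterpillar has path-width at most $1$. So $S$ is a
feedback vertex set, and $G'$ has path-width at most $4$. Each path of $T-r$
has at most four vertices, and thus tree-depth at most $3$. The pendant
vertices add at most $1$ to the tree-depth, and $S$ adds at most~$3$.
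\end{proof}

\section{Conclusion}\label{sec:concl}

\textsc{Crossing Number} is NP-complete already for a subdivided star with two
added universal vertices and polynomially bounded edge multiplicities. This
settles its complexity for every bound on the tree-width: the problem is
trivial up to $2$ and NP-complete from $3$ on. For path-width, only the value
$3$ is left. For simple graphs of that width, a $2$-approximation is known, as
is an exact algorithm for the maximal ones~\cite{BCDM}.

The vertices $p$, $q$ and $r$ have unbounded degree, so our reduction says
nothing about the questions of~\cite{HK} on cut-width and bandwidth. It also
leaves open the case of simple graphs at bounded distance from a linear forest,
and that of simple graphs with a feedback vertex set of size two.

\end{document}
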